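# A longest-path proof of the sharp digirth bound for $C(k,k)$-subdivisions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Hou, Hou, Liu, Wang and Zhou proved that every digraph with minimum out-degree at least two contains two directed cycles that intersect in exactly one arc. They deduced that $k+1$ is the least digirth forcing a subdivision of $C(k,k)$ in such a digraph. We prove both results in full by choosing one longest path and rerouting once. The proof uses no strong components, no separators and no form of Menger's theorem. We also reduce the proof of their out-forest embedding theorem to a short induction.

## 1. Introduction

Digraphs are finite and have no loops or parallel arcs; opposite arcs are allowed. Paths, walks and cycles are directed. The *digirth* $g(D)$ is the length of a shortest cycle of $D$. The digraph $C(k,k)$ consists of two internally disjoint paths of length $k$ with the same first vertex and the same last vertex.

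For $k\ge2$, let $g_k$ be the least integer such that every digraph $D$ with $\delta^+(D)\ge2$ and $g(D)\ge g_k$ contains a subdivision of $C(k,k)$. Picasarri-Arrieta and Rambaud [4] proved $k+1\le g_k\le 8k-6$ and asked for the exact value. Chen, Hou, Ma, Yin and Zhou lowered the upper bound to $4k+2$ (see [2, Theorem 1.3]). Chen, Hou, Hou, Liu, Wang and Zhou then settled the problem.

**Theorem 1** ([2, Theorem 1.4]). *Let $k\ge2$. Let $D$ be a digraph with a vertex $v_0$ such that $d^+(v_0)\ge1$ and $d^+(v)\ge2$ for all $v\ne v_0$. If $g(D)\ge k+1$, then $D$ contains a subdivision of $C(k,k)$. Moreover, $g_k=k+1$.*

The work lies in the following statement. It refines Thomassen's theorem [5] on two cycles with exactly one common vertex.

**Theorem 2** ([2, Theorem 1.5]). *Let $D$ be a digraph with a vertex $v_0$ such that $d^+(v_0)\ge1$ and $d^+(v)\ge2$ for all $v\ne v_0$. Then $D$ contains two cycles whose intersection is exactly one arc $xy$ with its two ends, where $x,y\ne v_0$.*

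### Previous proofs

The proof of Theorem 2 in [2] has four stages:

1. Pass to a terminal strong component.
2. Choose a smallest vertex set avoiding $v_0$ that has exactly one external out-neighbour.
3. Use its minimality to find an arc $xy$ such that no single vertex separates $y$ from $x$.
4. Apply Menger's theorem.

The only other proof I know is that of Zhang and Cheng [6, Lemma 2.1], who prove a local version for strongly connected digraphs. They streamline the third stage by adding an auxiliary sink. They still use strong connectivity, the minimal set and Menger's theorem.

### What is new

The theorems are those of [2]. The contribution here is the proof in Section 2, which replaces all four stages by one extremal choice: a longest path whose last vertex cannot return to the rest of the path along two disjoint routes. The proof uses no earlier result and no auxiliary digraph, and it needs no separate case for cycles of length two. The exceptional vertex $v_0$ is handled by starting the path there.

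Two classical ideas are used. Examining the end of a longest path goes back at least to Dirac [3]. The rerouting step, which is written out in full, is the one in the textbook proof of Whitney's theorem on 2-connected graphs [1, Theorem 3.2].

Section 3, which is independent of Section 2, gives a short proof of the remaining theorem of [2], on out-forests.

## 2. Proofs of Theorems 1 and 2

Let $P$ be a path with last vertex $x$, and let $S=V(P)\setminus\{x\}$. A **fork** of $P$ is a pair of paths from $x$ to $S$ that have only $x$ in common and meet $S$ only in their last vertices. The two paths end at different vertices of $S$, so a path with just one arc has no fork.

We write $Py$ for $P$ extended by an arc $xy$, and $P[a,b]$ for the subpath of $P$ from $a$ to $b$.

**Proof of Theorem 2.** Let $P$ be a longest path that starts at $v_0$ and has no fork. Let $x$ be its last vertex and put $S=V(P)\setminus\{x\}$. Since $d^+(v_0)\ge1$, the path $P$ has at least one arc, so $v_0\in S$. By the choice of $P$, the path $Py$ has a fork for every out-neighbour $y\notin S$ of $x$.

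Suppose that a fork of some such $Py$ contains $x$. Then one of its paths, $Q_1$, ends at $x$, and the other, $Q_2$, ends at some $s\in S$. The two cycles
$$xy\cup Q_1\qquad\text{and}\qquad xy\cup Q_2\cup P[s,x]$$
intersect exactly in the arc $xy$. Since $x,y\ne v_0$, we are done.

So suppose that all these forks avoid $x$. We obtain a contradiction by building a fork of $P$. Let $y,z$ be distinct out-neighbours of $x$. The arcs $xy,xz$ do not form a fork of $P$, so we may assume $y\notin S$. Let $Q_1,Q_2$ be a fork of $Py$; both paths end in $S$.

There is a path $R$ from $x$ to $S$ that avoids $y$. If $z\in S$, take the arc $xz$. Otherwise take $xz$ followed by a path of a fork of $Pz$ that avoids $y$; one does, because the two paths share only $z$.

Let $w$ be the first vertex of $R$ in $S\cup V(Q_1)\cup V(Q_2)$. Since $w\ne y$, we may assume $w\notin V(Q_1)$. Then the two paths

- $xy$ followed by $Q_1$, and
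- $R[x,w]$, continued along $Q_2$ to its end if $w\notin S$,

form a fork of $P$, a contradiction. $\square$

The deduction of Theorem 1 is as in [2], and the lower bound is due to [4]. We include both for completeness.

**Proof of Theorem 1.** Delete the arc $xy$ from the two cycles given by Theorem 2. This leaves two internally disjoint paths from $y$ to $x$, each of length at least $g(D)-1\ge k$. They form a subdivision of $C(k,k)$. In particular, $g_k\le k+1$.

For the lower bound, take the digraph on $\mathbb Z_{2k-1}$ with all arcs $i\to i+1$ and $i\to i+2$. Every out-degree is two. The steps of a cycle, each equal to 1 or 2, sum to a positive multiple of $2k-1$, so the digirth is at least $k$. This digraph has $2k-1$ vertices, while every subdivision of $C(k,k)$ has at least $2k$. Hence $g_k\ge k+1$. $\square$

**Remark.** The same argument proves the local version of Zhang and Cheng [6, Lemma 2.1]. There $D$ is strongly connected, $X$ is a nonempty set of vertices of out-degree at least two, and all arcs leaving $X$ end at one vertex $q\notin X$. The conclusion is that $D$ has an arc $xy$ and two internally disjoint paths from $y$ to $x$.

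To see this, take a path $P_0$ from $q$ to $X$ with only its last vertex in $X$. It has no fork, since both paths of a fork would contain $q$. Let $P$ be a longest path that begins with $P_0$ and has no fork. It cannot leave $X$ after entering it, because $q$ is already used. So its last vertex has out-degree at least two, and the proof of Theorem 2 continues unchanged with $v_0=q$.

## 3. Out-forests

An *out-forest* $F$ is a disjoint union of rooted trees with all arcs directed away from the roots. A *leaf* is a vertex of out-degree zero. The *height* $h(v)$ is the length of a longest path of $F$ starting at $v$. An *antichain* is a set of vertices none of which is reachable from another. Put
$$B(F)=\max\Big\{\sum_{v\in A}h(v): A\text{ is an antichain of }F\Big\}.$$
An *embedding* of $F$ in $D$ is an injective map $V(F)\to V(D)$ that sends arcs to arcs.

**Theorem 3** ([2, Theorem 1.7]). *Let $F$ be an out-forest with $L$ leaves and root set $R$. Let $D$ be a digraph with $\delta^+(D)\ge L$ and $g(D)>B(F)$. Then every injective map $\varphi:R\to V(D)$ extends to an embedding of $F$ in $D$.*

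The rule for choosing the root $r$ below comes from [2]. That proof maintains three invariants of a growing partial embedding. These become unnecessary if one deletes $r$ from $F$ and applies induction in the *same* digraph $D$.

**Proof.** We use induction on $|V(F)|$. If $F$ has no arcs, there is nothing to prove, so assume that some root is not a leaf.

For roots $r',r$, possibly equal, say that $r'$ *threatens* $r$ if $D$ has a walk from $\varphi(r')$ to $\varphi(r)$ of positive length at most $h(r')$. A leaf threatens nothing. Suppose that every non-leaf root is threatened. Following threats backwards gives distinct roots $r_1,\dots,r_t$, with $t\ge1$, each threatening the next cyclically. Then $D$ has a closed walk of positive length at most $\sum_i h(r_i)\le B(F)$, contrary to $g(D)>B(F)$. So some non-leaf root $r$ is not threatened.

The forest $F-r$ has the same $L$ leaves, and $B(F-r)\le B(F)$. Its roots are the vertices of $R\setminus\{r\}$ and the $c$ children of $r$. Each of its components contains a leaf, so
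$$|R|-1+c\le L\le d^+(\varphi(r)).$$
We can therefore keep $\varphi$ on $R\setminus\{r\}$ and send the children of $r$ to distinct out-neighbours of $\varphi(r)$ outside $\varphi(R\setminus\{r\})$. By induction, this assignment extends to an embedding $\psi$ of $F-r$ in $D$. Set $\psi(r)=\varphi(r)$. Then $\psi$ sends all arcs of $F$ to arcs of $D$.

It remains to rule out $\psi(u)=\varphi(r)$ for some $u\ne r$. Such a vertex $u$ is not in $R$, since $\varphi$ is injective. Let $r'$ be the root of its component in $F$. The path from $r'$ to $u$ is mapped to a walk from $\varphi(r')$ to $\varphi(r)$ of positive length at most $h(r')$. Thus $r'$ threatens $r$, a contradiction. $\square$
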